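# Exponential decoupling of polynomial chaos: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carando, Marceca and Sevilla-Peris proved that homogeneous tetrahedral polynomials decouple with constants exponential in the degree, provided the variables are symmetric and have a moment of order greater than the cotype index of the target space. We remove the symmetry assumption, reach the endpoint moment conditions, and prove converses. For the class of spaces of cotype $q>2$, the exact integrability condition is membership in the Lorentz space $L_{q,1}$. Its necessity rests on a new Banach lattice. We also determine all laws that decouple in any given space of cotype 2, in any $L_q$-space, and in any space without finite cotype. Finally, we settle two questions of the same authors on one-variable decoupling.

## 1. Introduction

Let $X\ne\{0\}$ be a real or complex Banach space and $1\le p<\infty$. A *chaos of degree $m$* is a polynomial
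$$P(z)=\sum_{A\subseteq[n],\,|A|=m}x_A\prod_{i\in A}z_i,\qquad x_A\in X.$$
Let $M$ be the symmetric $m$-linear map with $M(z,\dots,z)=P(z)$. For a scalar random variable $\xi$, we write $P(\xi)$ for $P$ evaluated at independent copies $\xi_1,\dots,\xi_n$ of $\xi$. We write $M[\xi]=M(\xi^{(1)},\dots,\xi^{(m)})$, where all $mn$ entries are independent copies of $\xi$.

We say that $\xi$ **decouples in $L_p(X)$**, with *normalization* $a_m>0$, if there is $C=C(X,p,\xi)$ such that
$$C^{-m}a_m\|M[\xi]\|_p\le\|P(\xi)\|_p\le C^m a_m\|M[\xi]\|_p \tag{1}$$
for all $m,n$ and all chaoses of degree $m$.

Put $q_X=\inf\{q\ge2:X\text{ has cotype }q\}\in[2,\infty]$ and $G(t)=\mathbb P(|\xi|>t)$. Recall that $\xi\in L_{q,1}$ means $\int_0^\infty G(t)^{1/q}dt<\infty$, and that $\bigcup_{s>q}L_s\subsetneq L_{q,1}\subsetneq L_q$. The letters $\varepsilon,w,g$ denote Rademacher, Steinhaus and real standard Gaussian variables. Primes denote independent copies.

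### Known results

Following McConnell and Taqqu [9], Kwapień [6] proved two-sided decoupling for all symmetric laws, with a gap of order $m^m$ between the constants. Gaussian laws, and symmetric $\alpha$-stable laws with $p<\alpha<2$, satisfy (1) in every space [2, 6]. The strongest result we know for general laws is the main theorem of Carando, Marceca and Sevilla-Peris.

> **[4, Theorem 2.1].** If $\xi\neq0$ is symmetric and $\xi\in L_s$ for some $s>\max(p,q_X)$, then (1) holds with $a_m=m^{m/2}$.

They also show that this conclusion fails for Rademacher variables when $q_X=\infty$ [4, Remark 2.4].

### New results

**Theorem 1.** *Let $\xi\in L_p$ be non-constant. If $\xi$ decouples in $L_p(X)$, then $\mathbb E\xi=0$, and the normalization is unique up to exponential factors. Assume now that $\mathbb E\xi=0$.*

**(A)** *Suppose $\mathbb E|\xi|^2=\infty$. Then, whatever $X$ is, $\xi$ decouples if and only if $G(t)\asymp t^{-\alpha}$ as $t\to\infty$ for some $\alpha\in(p,2)$. The normalization is $m^{m(1-1/\alpha)}$.*

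**(B)** *Suppose $\mathbb E|\xi|^2<\infty$ and $q_X=\infty$. Then $\xi$ decouples if and only if $-\log G(t)\asymp t^2$ as $t\to\infty$.*

**(C)** *Suppose $\mathbb E|\xi|^2<\infty$ and $q_X<\infty$. If $\xi$ decouples, then $\xi\in L_{q_X}$. Conversely, $\xi$ decouples in each of the following cases, where $2\le q<\infty$:*

1. *$X$ has cotype 2;*
2. *$X$ is a subspace of a $q$-concave Banach lattice and $\xi\in L_q$;*
3. *$X$ has cotype $q$ and $\xi\in L_{q,1}$.*

*In (B) and (C) the normalization is $m^{m/2}$.*

Case (C3), with $q_X<q<s$, contains the theorem of [4]. Our second theorem shows that (C3) is exactly optimal.

**Theorem 2.** *For each $2<q<\infty$ there is a Banach lattice $Z_q$ of cotype $q$ such that, for every $p$, a nonzero centered $\xi\in L_p\cap L_2$ decouples in $L_p(Z_q)$ if and only if $\xi\in L_{q,1}$.*

*Moreover, if such a $\xi$ lies in $L_q\setminus L_{q,1}$, then for every $m$ there is a nonzero $Z_q$-valued chaos of degree $m$ with*
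$$\|P(\xi)\|_p\ge c^m m^{m(1-1/q)}\|M[\xi]\|_p, \tag{2}$$
*where $c>0$ is absolute.*

**Corollary.** *Let $\xi\in L_p$ be non-constant. The inequality of [4], that is, (1) with $a_m=m^{m/2}$, holds if and only if $\mathbb E\xi=0$ and the following condition is met.*

| Target | Necessary and sufficient condition |
|---|---|
| any given space of cotype 2 | $\xi\in L_2$ |
| any given infinite-dimensional $L_q$-space, $2<q<\infty$ | $\xi\in L_q$ |
| all spaces of cotype $q$, $2<q<\infty$ | $\xi\in L_{q,1}$ |
| any given space without finite cotype | $-\log G(t)\asymp t^2$ |

For an individual space, Theorem 1 can leave the answer open only when $\xi\in L_{q_X}$ has no higher moment. In that case no criterion depending only on $q_X$ and $\xi$ exists, since $\ell_q$ and $Z_q$ behave differently.

Section 4 of [4] leaves two questions open. For complex $K$-convex $X$ and $1<p<\infty$, the authors prove
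$$\sqrt m\,\|M(w',w,\dots,w)\|_p\le C\|P(w)\|_p \tag{3}$$
with $C$ independent of $m$, and ask whether $K$-convexity is necessary. For $X$ of cotype $q$ and $p\le q$, they prove
$$\|P(\varepsilon)\|_p\le Cm^{1-1/q}\|M(\varepsilon',\varepsilon,\dots,\varepsilon)\|_p, \tag{4}$$
and suggest that $\sqrt m$ could be the right factor regardless of the cotype.

**Theorem 3.**

**(a)** *If a complex space $X$ is not $K$-convex, the best constant in (3) in degree $m$ is at least $c\sqrt{\log m}$. Thus, for $1<p<\infty$, inequality (3) characterizes $K$-convexity.*

**(b)** *For every $2<q<\infty$ there is a space of cotype $q$ carrying, for each $m$, a chaos of degree $m$ with*
$$\|P(\varepsilon)\|_p=1,\qquad m^{1-1/q}\|M(\varepsilon',\varepsilon,\dots,\varepsilon)\|_p\le1+\sqrt p\qquad(1\le p<\infty).$$
*Thus the exponent in (4) is optimal.*

The sufficiency statements in Theorem 1 combine a variant of the partition method of [4] with classical linear inequalities. The main new content lies in the converses and in the constructions for Theorems 2 and 3.

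## 2. Classical tools

For centered $\eta,\zeta\in L_p$, write $\eta\prec_K\zeta$ if
$$\Big\|\sum\eta_ix_i\Big\|_p\le K\Big\|\sum\zeta_ix_i\Big\|_p$$
for all finite families $x_i\in X$. Write $\eta\prec\zeta$ if this holds for some $K$, and $\eta\sim\zeta$ if $\eta\prec\zeta\prec\eta$.

Besides the inequalities of Khintchine, Kahane, Lévy and Paley–Zygmund, we use the following facts.

* **(F1)** Every centered $\xi$ satisfies $\xi\sim\varepsilon|\xi|$ with absolute constants, by symmetrization and contraction. If $\xi\ne0$, then $\varepsilon\prec\xi$. [7, Chapters 4 and 6]
* **(F2)** Let $\eta,\zeta$ be real and symmetric. If $\mathbb P(|\eta|>t)\le K\,\mathbb P(K|\zeta|>t)$ for some $K\geq1$ and all $t>0$, then $\eta\prec\zeta$ in every space. [7, Lemma 4.6]
* **(F3)** If $X$ has cotype $q$ and $\eta\in L_{\max(p,q),1}$ is real and symmetric, then $\eta\prec\varepsilon$. [7, Proposition 9.14]
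* **(F4)** Independent centered random vectors satisfy the Hoffmann-Jørgensen inequality $\|\sum Y_i\|_p\le C_p\big(\|\sum Y_i\|_1+\big\|\max_i\|Y_i\|\big\|_p\big)$. [7, Theorem 6.20]
* **(F5)** If $q_X>2$, then $X$ contains 2-isomorphic copies of the real spaces $\ell_{q_X}^N$ for all $N$ [10]. A space that is not $K$-convex contains 2-isomorphic copies of all $\ell_1^N$ over its scalar field [11].
* **(F6)** Let $q>2$. If a Banach lattice satisfies $\sum\|h_i\|^q\le K\|\sum h_i\|^q$ for all finite disjoint families, then it has cotype $q$. This is a theorem of Maurey. [8, Section 1.f]

## 3. Reductions

The first lemma is a random-colouring form of the partition argument of [4]. It does not need symmetry.

**Lemma 4.** *If $\eta\prec_K\zeta$, then $\|P(\eta)\|_p\le(2eK)^m\|P(\zeta)\|_p$ for every chaos of degree $m$.*

*Proof.* Choose a colouring $\chi:[n]\to[m]$ uniformly at random. Let $P_\chi$ consist of the monomials of $P$ that use every colour. Then $P=\frac{m^m}{m!}\mathbb E_\chi P_\chi$, and $m^m/m!\le e^m$.

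The polynomial $P_\chi$ is linear in the variables of each colour. Replacing one colour at a time and using Fubini's theorem gives $\|P_\chi(\eta)\|_p\le K^m\|P_\chi(\zeta)\|_p$.

Let $\mathbb E_l$ integrate out the variables of colour $l$. Since $\zeta$ is centered, $I-\mathbb E_l$ retains exactly the monomials that use colour $l$. Hence $P_\chi(\zeta)=\prod_l(I-\mathbb E_l)P(\zeta)$, which has norm at most $2^m\|P(\zeta)\|_p$. ∎

The map $M$ is itself a chaos of degree $m$ in $mn$ variables. Therefore **decoupling with a given normalization is invariant under $\sim$**. By (F1), we may replace a centered $\xi$ by $\varepsilon|\xi|$, at the cost of factors $C^m$ with $C$ absolute.

Unless stated otherwise, in Sections 3–5 the variable $\xi\neq0$ is real and symmetric, and $X$ is regarded as a real space. Let $S_m$ be a sum of $m$ independent copies of $\xi$. Put $s_m=\|S_m\|_p$ and $S_{m,i}=\sum_{l\le m}\xi_i^{(l)}$.

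**Lemma 5** (implicit in [6]). *Every chaos of degree $m$ satisfies*
$$m^{-m}\|P(S_m)\|_p\le\|M[\xi]\|_p\le\frac1{m!}\|P(S_m)\|_p.$$

*Proof.* By exchangeability, $\mathbb E[\xi_i^{(l)}\mid S_{m,i}]=S_{m,i}/m$. Each monomial of $M$ involves distinct indices $i$, so the conditional expectation of $M[\xi]$ given $(S_{m,i})_i$ is $m^{-m}P(S_m)$. This gives the first inequality. The second follows from the symmetry of $\xi$ and the polarization formula
$$M[\xi]=\frac1{m!}\,\mathbb E_\varepsilon\Big[\varepsilon_1\cdots\varepsilon_mP\Big(\sum_l\varepsilon_l\xi^{(l)}\Big)\Big].\qquad∎$$

Consequently, (1) is equivalent to
$$\|P(S_m)\|_p^{1/m}\asymp m\,a_m^{-1/m}\,\|P(\xi)\|_p^{1/m}, \tag{5}$$
uniformly in $m$ and $P$. Taking $P=xz_1\cdots z_m$ with $\|x\|=1$ gives
$$a_m^{1/m}\asymp m/s_m. \tag{6}$$
This proves the uniqueness of the normalization.

A symmetric $\alpha$-stable variable in $L_p$, including the Gaussian case $\alpha=2$, satisfies (5) because $S_m$ has the law of $m^{1/\alpha}\xi$. Hence:

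**(S)** *If $\xi\sim\zeta$ for a symmetric $\alpha$-stable $\zeta\in L_p$, then $\xi$ decouples with $a_m=m^{m(1-1/\alpha)}$.*

The next lemma goes in the opposite direction, from polynomials back to linear sums.

**Lemma 6.** *Suppose $\xi$ decouples in $L_p(X)$. Let $E=\mathbb R$ or, if $q_X>2$, let $E=\ell_{q_X}^N$. Then*
$$\Big\|\sum_{i\le n}S_{m,i}x_i\Big\|_p\asymp s_m\Big\|\sum_{i\le n}\xi_ix_i\Big\|_p \tag{7}$$
*uniformly in $m,n,N$ and $x_i\in E$.*

*Proof.* Consider the chaos $P(z)=\bigotimes_{l=1}^m\big(\sum_i z_{l,i}x_i\big)$, with values in $\mathbb R$ or $\ell_{q_X}^{N^m}$. By (F5), this space embeds 2-isomorphically in $X$. Its norm is multiplicative on elementary tensors, so independence gives $\|P(\eta)\|_p=\|\sum\eta_ix_i\|_p^m$ for every $\eta\in L_p$. Now apply (5) and (6). ∎

## 4. Proof of Theorem 1

### The mean must vanish

Here let $\xi$ be any non-constant variable that decouples with normalization $a_m$. Applying (1) to the chaoses $P(z-z')$ shows that the centered variable $\xi-\xi'$ decouples with the same normalization. Formula (6) for $\varepsilon|\xi-\xi'|$ and the law of large numbers in $L_p$ then give $a_m^{1/m}\to\infty$.

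For $P=xz_1\cdots z_m$ with $\|x\|=1$, we have $\|P(\xi)\|_p=\|\xi\|_p^m$ and $\|M[\xi]\|_p\ge|\mathbb E\xi|^m$. Thus $a_m^{1/m}|\mathbb E\xi|\le C\|\xi\|_p$, which forces $\mathbb E\xi=0$.

### Part (A)

If $G(t)\asymp t^{-\alpha}$ at infinity, then $G(t)\asymp\min(1,t^{-\alpha})$ on $(0,\infty)$. The same is true of a symmetric $\alpha$-stable variable. So (F2) and (S) give decoupling.

Conversely, suppose that $\xi$ decouples and has infinite variance. Then $p<2$. The following argument is in the spirit of the theory of independent sequences spanning $\ell_\alpha$; see [3].

*Step 1: $s_m$ is comparable to a power.* Taking $E=\mathbb R$ and $x_i=1$ in (7) gives $s_{mn}\asymp s_ms_n$. So the nondecreasing function $f(m)=\log s_m$ satisfies
$$|f(mn)-f(m)-f(n)|\le K.$$
By subadditivity, $f(2^j)/j$ converges. By monotonicity, $f(n)/\log n$ then converges to some $h$. Dividing $|f(m^k)-kf(m)|\le kK$ by $k$ and letting $k\to\infty$ gives $|f(m)-h\log m|\le K$. Thus $s_m\asymp m^h$.

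*Step 2: $1/2<h<1/p$.* By Khintchine's inequality, $s_m\ge c\,\mathbb E(\sum_{i\le m}\xi_i^2)^{1/2}$. The strong law and Fatou's lemma give $s_m/\sqrt m\to\infty$, so $h>1/2$.

Since $p\le2$, independent symmetric variables satisfy $\mathbb E|\sum\eta_i|^p\le\sum\mathbb E|\eta_i|^p$. Hence, for every $T$,
$$s_m\le T\sqrt m+m^{1/p}\|\xi1_{\{|\xi|>T\}}\|_p.$$
So $s_m=o(m^{1/p})$ and $h<1/p$. Put $\alpha=1/h\in(p,2)$.

*Step 3: the tails.* By Lévy's and Markov's inequalities, $\mathbb P(\max_{i\le m}|\xi_i|>4s_m)\le1/2$. Therefore $mG(4s_m)\le\log2$, and $G(t)\le Ct^{-\alpha}$ for all $t>0$. Integration gives
$$\mathbb E\xi^21_{\{|\xi|\le v\}}\le Cv^{2-\alpha},\qquad \mathbb E|\xi|^p1_{\{|\xi|>v\}}\le Cv^{p-\alpha}.$$

Let $u=m^{1/\alpha}$ and $0<\delta<1$. Split $\xi$ into three parts at the levels $|\xi|=\delta u$ and $|\xi|=u/\delta$. Estimating the first two sums in $L_2$ and the third in $L_p$, we obtain
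$$c\le \frac{s_m}{u}\le C\delta^{1-\alpha/2}+\delta^{-1}\big(mG(\delta u)\big)^{1/2}+C\delta^{\alpha/p-1}.$$
For a sufficiently small fixed $\delta$, this gives $G(\delta m^{1/\alpha})\ge c'/m$ for all $m$. Hence $G(t)\asymp t^{-\alpha}$.

### Part (B) and necessity in (C)

Now $\xi\in L_r$, where $r=\max(p,2)$. The variables $S_m/\sqrt m$ converge in law to $\|\xi\|_2\,g$, and their $r$-th absolute powers are uniformly integrable. For the latter, split $\xi$ into a bounded symmetric part and a part of small $L_r$-norm, and use the Khintchine–Minkowski bound
$$\Big\|\sum t_i\eta_i\Big\|_s\le C_s\|\eta\|_s\Big(\sum t_i^2\Big)^{1/2}\qquad(s\ge2,\ \eta\text{ symmetric}). \tag{8}$$
In particular $s_m\asymp\sqrt m$. By (6), the only possible normalization is $m^{m/2}$.

Suppose $\xi$ decouples. If $q_X=2$, there is nothing to prove, so let $q=q_X>2$. Take $x_i=e_i\in\ell_q^n$ in (7) and let $m\to\infty$. This gives, uniformly in $n$,
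$$\|(\xi_i)_{i\le n}\|_{L_p(\ell_q^n)}\asymp\|(g_i)_{i\le n}\|_{L_p(\ell_q^n)}. \tag{9}$$

If $q<\infty$, the right side is $O(n^{1/q})$. The strong law and Fatou's lemma give $\xi\in L_q$.

If $q=\infty$, put $W_n=\max_{i\le n}|\xi_i|$. By (9), $\|W_n\|_p\asymp\sqrt{\log n}$ for $n\ge2$. Markov's inequality gives $nG(C\sqrt{\log n})\le\log2$. Hence $G(t)\le Ce^{-ct^2}$, and so $\|W_n\|_{2p}\le C\sqrt{\log n}$. The Paley–Zygmund inequality now gives
$$nG(c\sqrt{\log n})\ge\mathbb P(W_n>c\sqrt{\log n})\ge c.$$
Thus $-\log G(t)\asymp t^2$. Conversely, this tail condition implies $\xi\sim g$ by (F2), and (S) applies. This proves (B).

### Sufficiency in (C)

Take $q=2$ in case 1. In all three cases $X$ has cotype $q$, so $g\sim\varepsilon$ by (F1) and (F3). By (F1) and (S), it suffices to prove $\xi\prec\varepsilon$. We first show that
$$\Big\|\sum\xi_ix_i\Big\|_q\le C\Big\|\sum\varepsilon_ix_i\Big\|_q. \tag{10}$$

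In case 1, apply cotype 2 to $m$ independent copies of $\sum\xi_ix_i$. This gives
$$\Big\|\sum\xi_ix_i\Big\|_2\le C\Big\|\sum m^{-1/2}S_{m,i}x_i\Big\|_2.$$
Let $m\to\infty$ and apply (F3) to $g$.

In case 2, use in turn $q$-concavity, (8) and Khintchine's inequality, through the lattice functional calculus [8, Section 1.d]:
$$\Big\|\sum\xi_ix_i\Big\|_q\le C\Big\|\Big(\mathbb E\Big|\sum\xi_ix_i\Big|^q\Big)^{1/q}\Big\|\le C'\Big\|\Big(\sum|x_i|^2\Big)^{1/2}\Big\|\le C''\,\mathbb E\Big\|\sum\varepsilon_ix_i\Big\|.$$

In case 3, inequality (10) is (F3) with exponent $q$.

For $p\le q$, inequality (10) and Kahane's inequality give $\xi\prec\varepsilon$. For $p>q$, use in addition (F4) and
$$\Big\|\max_i\|\xi_ix_i\|\Big\|_p\le\|\xi\|_p\Big(\sum\|x_i\|^p\Big)^{1/p}\le\|\xi\|_p\Big(\sum\|x_i\|^q\Big)^{1/q}\le C\Big\|\sum\varepsilon_ix_i\Big\|_p.$$
This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

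To contradict (1), we must multiply $m$ linear counterexamples inside one space of cotype $q$. The natural linear examples live in $\ell_{q,1}$. That space is not $q$-concave, so its norm cannot simply be iterated. We first renorm it so that it is almost $q$-concave for families of bounded overlap. This suffices to iterate over a finite-dimensional fibre.

### 5.1. Renorming the Lorentz space

Fix $2<q<\infty$. For a finitely supported real sequence $y$, let $y^*$ be the decreasing rearrangement of $|y|$, and put
$$\|y\|_{q,1}=\int_0^\infty\#\{j:|y_j|>t\}^{1/q}\,dt=\sum_k\big(k^{1/q}-(k-1)^{1/q}\big)y_k^*.$$
This is a *symmetric norm*: it is invariant under permutations and monotone in $|y|$.

An *$R$-splitting* is a finite family of functions $v_i:\mathbb N\to[0,1]$ such that, for every $j$,
$$\sum_i v_i(j)^q\le1\qquad\text{and}\qquad\#\{i:v_i(j)\ne0\}\le R.$$

**Lemma 7.** *For every integer $d\ge1$ and every $\kappa>1$, there is a symmetric norm $\nu_{d,\kappa}$, equivalent to $\|\cdot\|_{q,1}$, such that*
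$$\sum_i\nu_{d,\kappa}(v_iy)^q\le\kappa\,\nu_{d,\kappa}(y)^q \tag{11}$$
*for every $y$ and every $d$-splitting $(v_i)$.*

*Proof.* Let
$$N_R(y)=\sup\Big(\sum_i\|v_iy\|_{q,1}^q\Big)^{1/q},$$
where the supremum is over all $R$-splittings. This functional is subadditive, homogeneous, permutation invariant and monotone in $|y|$. We claim that, for $0<\delta<1$,
$$\|y\|_{q,1}^q\le N_R(y)^q\le\delta^{-q}R^\delta\|y\|_{q,1}^q. \tag{12}$$

The trivial splitting gives the first inequality. For the second, the identity $|y|=\int_0^\infty1_{\{|y|>t\}}dt$ and subadditivity reduce the claim to $y=1_A$.

Put $r=q(1-\delta)$. Since $v_i\le1$ and $\#\{j\in A:v_i(j)>t\}\le t^{-r}\sum_{j\in A}v_i(j)^r$, we have
$$\|v_i1_A\|_{q,1}\le\Big(\sum_{j\in A}v_i(j)^r\Big)^{1/q}\int_0^1t^{\delta-1}dt=\delta^{-1}\Big(\sum_{j\in A}v_i(j)^r\Big)^{1/q}.$$
Hölder's inequality gives $\sum_iv_i(j)^r\le R^\delta$ for each $j$. Hence $\sum_i\|v_i1_A\|_{q,1}^q\le\delta^{-q}R^\delta|A|$, which proves (12).

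Now define
$$\nu_{d,\kappa}(y)=\Big(\sum_{k\ge0}\kappa^{-k}N_{d^k}(y)^q\Big)^{1/q}.$$
Choosing $\delta$ with $d^\delta<\kappa$ in (12) shows that this is a symmetric norm equivalent to $\|\cdot\|_{q,1}$.

If $(v_i)$ is a $d$-splitting and $(u_{ij})_j$ is an $R$-splitting for each $i$, then $(v_iu_{ij})_{i,j}$ is a $dR$-splitting. Therefore
$$\sum_iN_R(v_iy)^q\le N_{dR}(y)^q.$$
Take $R=d^k$, multiply by $\kappa^{-k}$ and sum over $k$. This gives (11). ∎

### 5.2. The lattice

Given a tuple $\mathbf n=(n_1,\dots,n_m)$ of positive integers, put $\kappa=2^{1/m}$, $d_0=1$ and $d_l=n_1\cdots n_l$. Let $F_0=\mathbb R$. For $1\le l\le m$, let $F_l=(F_{l-1})^{n_l}=\mathbb R^{d_l}$, with the lattice norm
$$\|h\|_{F_l}=\nu_{d_{l-1},\kappa}\Big(\big(\|h(j)\|_{F_{l-1}}\big)_{j\le n_l}\Big).$$

We claim that disjointly supported $h_i\in F_l$ with sum $h$ satisfy
$$\sum_i\|h_i\|^q\le\kappa^l\|h\|^q. \tag{13}$$
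This is trivial for $l=0$. For the inductive step, put
$$y_j=\|h(j)\|,\qquad v_i(j)=\kappa^{-(l-1)/q}\|h_i(j)\|/y_j,$$
with $0/0=0$. By induction, $\sum_iv_i(j)^q\le1$. The vectors $h_i(j)$ are disjoint in $\mathbb R^{d_{l-1}}$, so at most $d_{l-1}$ of them are nonzero. Thus $(v_i)$ is a $d_{l-1}$-splitting, and (11) gives (13).

Write $F_{\mathbf n}=F_m$, and let $Z_q$ be the $\ell_q$-sum of the spaces $F_{\mathbf n}$ over all finite tuples $\mathbf n$. Since $\kappa^m=2$, disjoint vectors in $Z_q$ satisfy $\sum\|h_i\|^q\le2\|\sum h_i\|^q$. By (F6), $Z_q$ has cotype $q$. It contains $\ell_q$, so $q_{Z_q}=q$. For complex scalars, take its complexification.

The norm of $F_{\mathbf n}$ is multiplicative on elementary tensors:
$$\|y^1\otimes\dots\otimes y^m\|_{F_{\mathbf n}}=\prod_{l=1}^m\nu_{d_{l-1},\kappa}(y^l),\qquad y^l\in\mathbb R^{n_l}. \tag{14}$$
The $l$-th norm on the right depends only on $m$ and $n_1,\dots,n_{l-1}$.

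### 5.3. A linear obstruction that survives renorming

We have no uniform control of the equivalence constants in Lemma 7. The point of the next lemma is that they affect only the choice of $n$.

**Lemma 8.** *Let $p\le q$, and let $\xi\in L_q\setminus L_{q,1}$ be symmetric. Let $\nu$ be any symmetric norm equivalent to $\|\cdot\|_{q,1}$. For every $m$ there is $n$ such that*
$$\big\|\nu\big((S_{m,i})_{i\le n}\big)\big\|_p\le2m^{1/q}\big\|\nu\big((\xi_i)_{i\le n}\big)\big\|_p.$$

*Proof.* We may assume $m\ge2$. Constants in this proof may depend on everything except $n$. Put
$$\varphi(n)=n^{-1/q}\big\|\nu\big((\xi_i)_{i\le n}\big)\big\|_p.$$
With $G_n(t)=\frac1n\#\{i\le n:|\xi_i|>t\}$, we have $\varphi(n)\ge c\int_0^\infty\mathbb E\,G_n(t)^{1/q}dt$. Since $\xi\notin L_{q,1}$, the law of large numbers and Fatou's lemma give $\varphi(n)\to\infty$.

For $y\in\mathbb R^n$ we have $\|y\|_{q,1}\le\sum_{k\le n}k^{1/q-1}y_k^*$. Hölder's inequality therefore gives
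$$\nu(y)\le C(1+\log n)\|y\|_{\ell_q},\qquad \nu(y)\le Cn^{1/(2q)}\|y\|_{\ell_{2q}}. \tag{15}$$
The first bound yields $\varphi(n)\le C(1+\log n)$. Consequently
$$\liminf_{n\to\infty}\varphi(mn)/\varphi(n)\le1,$$
since otherwise $\varphi(m^k)$ would grow geometrically in $k$.

Let $U_i$ and $V_i$ be the largest and second largest of $|\xi_i^{(1)}|,\dots,|\xi_i^{(m)}|$. Then $|S_{m,i}|\le U_i+mV_i$. The numbers $U_i$ form a subfamily of the $mn$ numbers $|\xi_i^{(l)}|$, so
$$\big\|\nu\big((U_i)_{i\le n}\big)\big\|_p\le(mn)^{1/q}\varphi(mn).$$
Also $V_i^{2q}\le\sum_{k<l}|\xi_i^{(k)}\xi_i^{(l)}|^q$, so $V_i\in L_{2q}$. The second bound in (15) gives $\|\nu((V_i)_{i\le n})\|_p\le Cn^{1/q}$. Therefore
$$\frac{\|\nu((S_{m,i})_{i\le n})\|_p}{\|\nu((\xi_i)_{i\le n})\|_p}\le m^{1/q}\frac{\varphi(mn)}{\varphi(n)}+\frac C{\varphi(n)}.$$
The lower limit of the right side is at most $m^{1/q}$. ∎

### 5.4. Conclusion

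By Theorem 1(C), $\xi$ decouples in $L_p(Z_q)$ if $\xi\in L_{q,1}$, and does not if $\xi\notin L_q$. It remains to treat $\xi\in L_q\setminus L_{q,1}$. Since $\xi\in L_p$, necessarily $p\le q$.

Fix $m$ and put $\kappa=2^{1/m}$. Choose $n_1,\dots,n_m$ successively, obtaining $n_l$ from Lemma 8 for the norm $\nu_{d_{l-1},\kappa}$. Consider the chaos
$$P(z^1,\dots,z^m)=z^1\otimes\dots\otimes z^m\in F_{\mathbf n}\subset Z_q.$$
By (14) and independence, $\|P(S_m)\|_p\le(2m^{1/q})^m\|P(\xi)\|_p$. Lemma 5 gives
$$\|M[\xi]\|_p\le(2e)^m m^{-m(1-1/q)}\|P(\xi)\|_p.$$
This is (2). Since $1-1/q>1/2$ and the only possible normalization is $m^{m/2}$, the variable $\xi$ does not decouple. ∎

**Remark.** The failure in (2) is as large as cotype $q$ permits. If $X$ has cotype $q\ge p$, then so does $L_p(X)$. Hence $m^{1/q}\xi\prec_CS_m$ with $C$ independent of $m$ and $\xi$. Lemmas 4 and 5 then give $\|P(\xi)\|_p\le C^mm^{m(1-1/q)}\|M[\xi]\|_p$ for every centered $\xi\in L_p$.

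## 6. Proof of Theorem 3

In both parts we use the identity $mM(z',z,\dots,z)=\sum_jz_j'\partial_jP(z)$.

### Part (a)

Every finite-dimensional subspace of $L_1$ embeds 2-isomorphically in some $\ell_1^N$. By (F5), it therefore suffices to find an example in $L_1(\mathbb T^{2m})$, for $m\ge2$. Let
$$Q(z)=\prod_{l=1}^m(z_{2l-1}+z_{2l}),\qquad P(z)=\big[u\mapsto Q(zu)\big]\in L_1(\mathbb T^{2m}),$$
where $zu$ is the coordinatewise product. Then $\|P(w)\|=\|Q\|_1$ for every $w\in\mathbb T^{2m}$.

Put $R_l=|w_{2l-1}+w_{2l}|$. Rotation invariance and Khintchine's inequality give
$$m\|M(w',w,\dots,w)\|_p\ge\mathbb E\Big|\sum_jw_j'\partial_jQ(w)\Big|\ge c\,\mathbb E\Big[\Big(\prod_lR_l\Big)\Big(\sum_lR_l^{-2}\Big)^{1/2}\Big].$$
The right side equals $c\|Q\|_1\,\widetilde{\mathbb E}\big(\sum_lR_l^{-2}\big)^{1/2}$, where $\widetilde{\mathbb E}$ refers to the probability measure with density $\prod_lR_l/\|Q\|_1$.

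Originally, each $R_l$ has density $2/(\pi\sqrt{4-r^2})$ on $(0,2)$. Under the new measure the $R_l$ remain independent and have density $r/(2\sqrt{4-r^2})$, which is comparable to $r$ on $(0,1)$. Let
$$V=\sum_lR_l^{-2}\,1_{\{m^{-1/2}<R_l<1\}}.$$
Then
$$\widetilde{\mathbb E}V\asymp m\int_{m^{-1/2}}^1\frac{dr}r\asymp m\log m,\qquad \widetilde{\operatorname{Var}}\,V\le Cm\int_{m^{-1/2}}^1\frac{dr}{r^3}\le Cm^2.$$
The Paley–Zygmund inequality gives $\widetilde{\mathbb E}V^{1/2}\ge c\sqrt{m\log m}$. Hence
$$\sqrt m\,\|M(w',w,\dots,w)\|_p\ge c\sqrt{\log m}\,\|P(w)\|_p.$$
The sufficiency of $K$-convexity is [4, Theorem 4.2]. ∎

### Part (b)

Let $n=m^2$. Give $\mathbb C^n$ the inner product $\langle x,y\rangle=\frac1n\sum x_i\bar y_i$. Let $B_1$ be $(\mathbb C^n)^{\otimes m}$ with the induced Hilbert norm. Let $B_0$ be the same vector space with the norm
$$\|h\|_{B_0}=\max_{u^1,\dots,u^m\in\{-1,1\}^n}|\langle h,u^1\otimes\dots\otimes u^m\rangle|\le\|h\|_{B_1}.$$
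Put $\theta=2/q$, and let $Y_m=[B_0,B_1]_\theta$ be the complex interpolation space [1]. Then
$$\|h\|_{B_0}\le\|h\|_{Y_m}\le\|h\|_{B_0}^{1-\theta}\|h\|_{B_1}^\theta. \tag{16}$$

On any discrete cube, the map $f\mapsto(\mathbb E\varepsilon_if)_i$ is a contraction from $L_2(B_0)$ to $\ell_\infty(B_0)$ and from $L_2(B_1)$ to $\ell_2(B_1)$. By interpolation, it is a contraction from $L_2(Y_m)$ to $\ell_q(Y_m)$. So each $Y_m$ has cotype $q$ with constant 1, and $Y=(\bigoplus_mY_m)_{\ell_q}$ has cotype $q$.

Take $P(z)=z^1\otimes\dots\otimes z^m\in Y_m$. At sign vectors both endpoint norms equal 1, so $\|P(\varepsilon)\|_{Y_m}=1$ by (16). Moreover,
$$D:=mM(\varepsilon',\varepsilon,\dots,\varepsilon)=\sum_{l=1}^m\varepsilon^1\otimes\dots\otimes\varepsilon'^{\,l}\otimes\dots\otimes\varepsilon^m.$$
Put $\rho_l=\langle\varepsilon^l,\varepsilon'^{\,l}\rangle$ and $T=\sum_l|\rho_l|$. Then
$$\|D\|_{B_1}^2=m+\sum_{k\ne l}\rho_k\rho_l\le m(1+T)^2.$$

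To estimate $\|D\|_{B_0}$, fix sign vectors $u^l$. Put $\sigma_l=|\langle\varepsilon^l,u^l\rangle|\le1$ and $\tau_l=|\langle\varepsilon'^{\,l},u^l\rangle|$. Since $|a\pm b|=1\pm ab$ for signs $a,b$,
$$\sigma_l+\tau_l=\max_\pm|\langle\varepsilon^l\pm\varepsilon'^{\,l},u^l\rangle|\le1+|\rho_l|.$$
Therefore
$$|\langle D,u^1\otimes\dots\otimes u^m\rangle|\le\sum_l\tau_l\prod_{k\ne l}\sigma_k\le T+\sum_l(1-\sigma_l)\prod_{k\ne l}\sigma_k\le T+1.$$
The last step holds because the final sum is the probability of exactly one failure in independent trials with success probabilities $\sigma_l$.

By (16), $\|D\|_{Y_m}\le(1+T)m^{1/q}$. Khintchine's inequality gives $\|T\|_p\le m\sqrt{p/n}=\sqrt p$. Hence $\|D\|_p\le(1+\sqrt p)m^{1/q}$, as required. ∎

**A consequence for Riesz transforms.** Let $\Delta=\sum_j\varepsilon_j\partial_j$ on the discrete cube. Ivanisvili and Volberg [5] prove the dimension-free estimate
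$$\|\Delta^\beta f\|_{L_p(X)}\le C\Big\|\sum_j\varepsilon_j'\partial_jf\Big\|_{L_p(X)}$$
for $X$ of cotype $q$ and $0<\beta<1/\max(p,q)$. They suggest that the estimate with $\beta=1/2$ extends to all spaces of finite cotype. Since $\Delta P=mP$, the space $Y$ violates it for every $\beta>1/q$ and every $p$. In particular, their threshold $1/q$ is optimal for $p\le q$.
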